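\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\header}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\Din}{\Delta_{\mathrm{in}}}
\newcommand{\Dout}{\Delta_{\mathrm{out}}}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}

\title{The Exact Complexity of Single-Node PageRank Estimation\\ under Degree Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the local estimation of a node's PageRank score in a directed graph with $n$ nodes, $m$ edges, and degree bounds $\Din$ and $\Dout$, for a constant decay factor $\alpha$. Let $D=\min(\Din,\Dout,\sqrt m)$. Wang, Wei, Wen, and Yang (STOC '24) gave an upper bound of $O(\sqrt{nD})$. Thorup, Wang, Wei, and Yang (SODA '26) improved it for small $\Din$ and determined the complexity for constant accuracy up to polylogarithmic factors.

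We determine the complexity up to constant factors, jointly in the graph parameters, the relative error $c$, and the failure probability $p_f$. Let $Q=c^{-2}\ln(1/p_f)$ and $\theta=\log_{\Din}((1-\alpha)\Din)$. In the main regime, where $\theta>0$ and $DQ\le n$, the complexity is
\[
\Theta\left((DQ)^{\frac1{1+\theta}}\Big(n\Big(1+\log_{\Din}\frac n{DQ}\Big)\Big)^{\frac\theta{1+\theta}}\right).
\]
Thus a fractional power of a logarithm is inherent, and the previous lower bound is not tight. We also give tight bounds for $DQ>n$, for $\theta=0$, and for $\theta<0$.

We then go beyond the worst case. For every $\Din$, a variant of our algorithm is instance-optimal within a factor of $O(\log^2n)$ on all graphs with degrees at most $n/2$, even against algorithms that are promised the in-degree bound. This was previously known only against algorithms with no promise.
\end{abstract}

\section{Introduction}

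The \emph{PageRank} score $\pi(t)$ of a node $t$~\cite{BP98} is the probability that a random walk of geometric length, started at a uniformly random node, ends at $t$. Estimating a single score while reading little of the graph is a basic problem for \emph{local graph algorithms}. The standard method, \texttt{BiPPR}~\cite{LBG16}, runs the backward exploration \texttt{ApproxContributions}~\cite{ABC08} from $t$ and then simulates random walks. Wang, Wei, Wen, and Yang~\cite{WWWY24} showed that it takes $O\big(n^{1/2}\min(\Din^{1/2},\Dout^{1/2},m^{1/4})\big)$ time, and that this is optimal when large in-degrees are allowed.

The problem is less well understood when the in-degree is bounded. Thorup, Wang, Wei, and Yang~\cite{TWWY26} found the right exponent of $n$. Their bounds leave a polylogarithmic gap and concern constant accuracy and confidence. Thorup and Wang~\cite{TW25} proved that an adaptive \texttt{BiPPR} is instance-optimal up to polylogarithmic factors on a large class of graphs. As they point out, this comparison excludes algorithms that may rely on a degree bound. We address both gaps.

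\subsection{Problem Formulations}

Graphs are directed and have no parallel edges. Self-loops are allowed, and every node has at least one outgoing edge. Let $2\le\Din\le n$, $1\le\Dout\le n$, and $2n\le m\le n^2$. The class $\mathcal G(n,m,\Din,\Dout)$ consists of the $n$-node graphs with at most $m$ edges, in-degrees at most $\Din$, and out-degrees at most $\Dout$. (If $\Din=1$, all scores equal $1/n$.)

Fix $c\in(0,1/2]$ and $p_f\in(0,1/3]$. An algorithm is \emph{correct} on a class if, for every graph in it and every target $t$, it returns a multiplicative $(1\pm c)$-approximation of $\pi(t)$ w.p.\ at least $1-p_f$. The decay factor $\alpha\in(0,1)$ is a constant. Hidden constants depend only on $\alpha$, except where $c$ and $p_f$ are declared constant. We write $\Delta=\Din$ and
\begin{gather*}
\lambda=1-\alpha,\qquad \rho=\lambda\Delta,\qquad \theta=\log_\Delta\rho<1,\qquad \ell=\ln(1/p_f),\qquad Q=\ell/c^2,\\
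D=\min(\Delta,\Dout,\sqrt m),\qquad M=\min(m,nD).
\end{gather*}
Every graph in the class has at most $M$ edges. In the single case $\rho=1$, we assume that $\ell\le n^{1/100}$.

\subsection{Our Results}

Let $H=1+\log_\Delta(n/(DQ))$ and $Q'=Q/\ln^2n$, and define
\begin{equation}\label{eq:T}
T=\begin{cases}
(DQ)^{1/(1+\theta)}(nH)^{\theta/(1+\theta)} & \text{if $\rho>1$ and $DQ\le n$},\\[2pt]
\sqrt{nDQ} & \text{if $\rho>1$ and $DQ>n$},\\[2pt]
Q'\ln^3(2+n/Q') & \text{if $\rho=1$},\\[2pt]
\min\big(Q^{1/(1-2\theta)},\,c^{1/\theta}\big) & \text{if $\rho<1$}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:upper}
There is an algorithm that is correct on $\mathcal G(n,m,\Din,\Dout)$, runs in expected $O(T)$ time, and does not need to know $m$ or $\Dout$. The expected query complexity of the problem is $O(\min(M,T))$.
\end{theorem}

\begin{theorem}[Informal]\label{thm:lower-informal}
Every algorithm that is correct on $\mathcal G(n,m,\Din,\Dout)$ needs $\Omega(\min(M,T))$ queries in the worst case.
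\end{theorem}

\noindent The formal version is Theorem~\ref{thm:lower}. The two theorems determine the query complexity, and also the computational complexity whenever $T=O(M)$. The upper bound of~\cite{WWWY24}, with its dependence on $c$ and $p_f$, is $O(\sqrt{nDQ})$. For $\rho>1$ and $DQ\le n$, the optimal bound is smaller by a factor of $2^{\Theta(H)}$ once $H$ is large.

Suppose that $c$ and $p_f$ are constants and $\rho>1$. Then $T=O(M)$, and since $D^{1-\theta}\le\Delta^{1-\theta}=1/\lambda$, the complexity simplifies to
\[
\Theta\Big(D^{1/2}\,(n\log_\Delta n)^{\theta/(1+\theta)}\Big).
\]
In our notation, the bounds of~\cite{TWWY26} are $\widetilde O(D^{1/2}n^{\theta/(1+\theta)})$ and $\Omega(D^{1/2}n^{\theta/(1+\theta)})$. So we raise the lower bound whenever $\Delta=n^{o(1)}$. For $\rho=1$ and $\rho<1$, their $\widetilde O(1)$ becomes $\Theta(\log n)$ and $\Theta(1)$, resp. As an example with general accuracy, $\alpha=1/2$ and $\Delta=4$ give $\Theta\big((n\log n)^{1/3}Q^{2/3}\big)$ for all $Q\le n^{0.99}$.

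Our next result compares algorithms on each input separately.

\begin{theorem}\label{thm:instance}
Let $c$ and $p_f$ be constants, let $2\le\Delta\le n$, and let $\mathcal G_\Delta$ be the class of all $n$-node graphs with in-degrees at most $\Delta$. There is an algorithm $\mathcal A$, correct on $\mathcal G_\Delta$, with the following property. Let $G\in\mathcal G_\Delta$ have all in- and out-degrees at most $n/2$. If some algorithm that is correct on $\mathcal G_\Delta$ makes at most $q\ge1$ queries in expectation on $(G,t)$, then $\mathcal A$ takes expected $O(q\log^2n)$ time on $(G,t)$.
\end{theorem}

\noindent The setting of~\cite{TW25} is the case $\Delta=n$. Some restriction on $G$ is necessary in this theorem. Proposition~\ref{prop:impossible} shows that for $\Delta=n$, every algorithm loses a factor of $\Omega(n)$ on some graph.

\subsection{Technical Overview}

We first push backward from $t$ until all residues are small. We then split the remaining walks by their length, \emph{measured up to the residue vector}. Walks of length at least $h$ have total probability $\lambda^h$, so forward sampling estimates their contribution well. Shorter walks bring only $O(\rho^h/n)$ probability to any node, so a backward branching process estimates their contribution well. Both facts hold at every node. Hence we need not classify nodes by their estimated scores, as~\cite{TWWY26} does, and we need no union bound over the nodes.

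Each forward sample costs about $h$ steps, which is the source of the logarithm. To show that this cost is unavoidable, we fill the hard instance with deep trees. Each tree is either attached to the ancestors of $t$ or not, and the algorithm must estimate how many are attached. It must inspect a constant fraction of the trees. Inspecting one costs $\Omega(h)$ queries, whether the algorithm climbs the tree or searches for it from $t$.

For instance-optimality, we plant a tree on a random set of nodes of the given graph. A greedy step and a flow argument then restore all other degrees without exceeding the in-degree bound.

\subsection{Paper Organization}

Section~\ref{sec:prelim} gives preliminaries, and Section~\ref{sec:related} discusses related work. Sections~\ref{sec:upper} and~\ref{sec:inst-upper} prove the worst-case and per-instance upper bounds. Sections~\ref{sec:lower} and~\ref{sec:inst-lower} prove the corresponding lower bounds. The appendix contains a table of notations and one deferred proof.

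\section{Preliminaries and Notations}\label{sec:prelim}

\subsection{PageRank and PageRank Contributions}

For an edge $(u,v)$ of $G=(V,E)$, we call $u$ a parent of $v$ and $v$ a child of $u$. For a nonnegative vector $f$ on $V$, define
\[
(Af)(u)=\frac{\lambda}{\dout(u)}\sum_{v:(u,v)\in E}f(v),\qquad F(f)=\sum_{k\ge0}\|A^kf\|_1 .
\]
Then $\|Af\|_\infty\le\lambda\|f\|_\infty$ and $\|Af\|_1\le\rho\|f\|_1$. Let $e_t$ be the indicator vector of $t$, and let $\phi=\sum_{k\ge0}A^ke_t$. The \emph{contribution} of $v$ to $t$ is $\alpha\phi(v)$. It is the probability that a walk from $v$, which stops w.p.\ $\alpha$ before each step, ends at $t$. We estimate the rescaled score
\[
x=n\pi(t)/\alpha=\|\phi\|_1=F(e_t)\ge1.
\]
Equivalently, $x$ is the total weight of all walks ending at $t$, where the weight of a walk is the product of $\lambda/\dout(u)$ over its steps $(u,v)$.

Since $\Delta$ is an integer, $\rho>1$ implies $\rho-1=\Omega(1)$ and $\theta=\Omega(1)$. If $\rho\le1$, then $\Delta=O(1)$ and $M=\Theta(n)$.

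\subsection{The Graph-Access Model}

Our upper bounds use the arc-centric model of~\cite{BPP23,WWWY24}. A unit-cost query returns the in- or out-degree of a node, its $i$-th parent or child, or a uniformly random node. The algorithm knows $n$ and $\Delta$. Arithmetic and dictionary operations take unit time. We sample from a stored distribution in constant time after linear preprocessing~\cite{Vose91}.

For the lower bounds and for the competitors in Theorem~\ref{thm:instance}, the nodes are labeled $1,\dots,n$ and any label may be queried. Random nodes are then free. Every algorithm is charged at least one query.

\subsection{Pushback Rounds and Sampling}

We perform the pushback operations of~\cite{ABC08} in rounds. The state consists of a residue vector $r$, a number $P$, and a bound $\tau\ge\|r\|_\infty$. Initially $r=e_t$, $P=0$, and $\tau=1$. In a \emph{round}, let $f$ be the restriction of $r$ to the nodes with $r(v)>\alpha\tau/2$. We say that these nodes are \emph{pushed}. We scan the edges entering them and set
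\[
r\gets r-f+Af,\qquad P\gets P+\|f\|_1,\qquad \tau\gets(1-\alpha/2)\tau .
\]
The new bound is valid because $\alpha/2+\lambda=1-\alpha/2$. By linearity, $\phi$ always equals $\sum_kA^kr$ plus the sum of the vectors $f$ used so far. Hence
\begin{equation}\label{eq:invariant}
x=P+F(r)\qquad\text{and}\qquad r\le\phi .
\end{equation}

The next lemma is the key inequality of~\cite{WWWY24}, stated for an arbitrary edge set.

\begin{lemma}\label{lem:edges}
Let $f\ge0$, $E'\subseteq E$, and $S=\sum_{(u,v)\in E'}f(v)/\dout(u)$. Then $\sum_{(u,v)\in E'}f(v)\le D\max(\|f\|_1,S)$.
\end{lemma}
\begin{proof}
The sum is at most $\Delta\|f\|_1$ and at most $\Dout S$. By Cauchy--Schwarz, its square is at most $S\sum_{(u,v)\in E}f(v)\dout(u)\le Sm\|f\|_1$.
\end{proof}

We also use a second-moment form of the stopping rule of Dagum, Karp, Luby, and Ross~\cite{DKLR00}. It is proved in the appendix.

\begin{lemma}\label{lem:stop}
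Let $Z\ge0$ have unknown mean $\mu>0$, and let $\Ex Z^2\le\sigma\mu$ for a known $\sigma$. Suppose that sampling $Z$ takes expected time at most $\kappa\mu$. For any $c'\in(0,1/2]$, we can compute a $(1\pm c')$-approximation of $\mu$ w.p.\ at least $1-p_f/2$ in expected $O(\kappa\sigma\ell/c'^2)$ time.
\end{lemma}

\section{Related Work}\label{sec:related}

\subsection{Worst-Case Bounds}

Bressan, Peserico, and Pretto~\cite{BPP23} gave the first bounds that are sublinear for every target, and~\cite{WWWY24} improved them by reanalyzing \texttt{BiPPR}. The work closest to ours is~\cite{TWWY26}. We take two ideas from it: bounding the weight of short walks through $\Delta$, and prolonging each forward walk by a fixed number of steps. That algorithm first identifies the nodes of large score by sampling and then runs a randomly rounded backward push on the other nodes. Randomized backward propagation also appears in~\cite{WWGWH20}.

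Our hard instances use the bipartite layer and the multi-level structure of~\cite{WWWY24}, as refined in~\cite{TWWY26}. They also use degree-preserving edge swaps, a standard device applied to random-walk probabilities in~\cite{BJTWY25}. The new ingredients are the many independently attached trees and the accounting for the cost of inspecting each one.

\subsection{Instance-Optimality}

Thorup and Wang~\cite{TW25} characterize the complexity of an instance when there is no degree promise. Their result also allows polylogarithmically many nodes of degree close to $n$. Our instance measure generalizes theirs, and our lower bound follows their plan of planting unseen nodes behind an unseen edge. Their planted nodes share one child, which an in-degree bound forbids. They also show that \texttt{BiPPR} is not instance-optimal on some dense graphs, whereas Proposition~\ref{prop:impossible} applies to every algorithm. For single-pair Personalized PageRank, positive and negative results on instance-optimality are given in~\cite{BJTWY26}.

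\section{Upper Bounds for Single-Node PageRank Estimation}\label{sec:upper}

This section proves Theorem~\ref{thm:upper}. It suffices to prove the time bound. Indeed, $O(M)$ queries reveal all ancestors of $t$ with their incoming edges and out-degrees, which determines $x$. We can run this search in parallel with the algorithm.

\subsection{The Case $\rho>1$}

For an integer $h\ge0$, Equation~\eqref{eq:invariant} gives
\begin{equation}\label{eq:split}
x=P+\underbrace{\textstyle\sum_{k<h}\|A^kr\|_1}_{\text{short part}}+\underbrace{F(A^hr)}_{\text{long part}} .
\end{equation}

\header{The long part.} Start at a uniformly random node, take $h$ random steps, and then continue as a walk that stops w.p.\ $\alpha$ before each step. If $v$ is the endpoint, call $Y=n\lambda^hr(v)/\alpha$ a \emph{long sample}. It takes expected $O(h+1)$ time and satisfies
\begin{equation}\label{eq:long}
\Ex Y=F(A^hr)\le x,\qquad 0\le Y\le n\lambda^h\tau/\alpha .
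\end{equation}

\begin{lemma}\label{lem:long}
Without knowing $D$, in expected $O\big(h+1+\sqrt{DQn\lambda^h(h+1)}\big)$ time we can compute a state $(P,r)$ satisfying~\eqref{eq:invariant}, and an estimate of $F(A^hr)$ whose error is at most $cx/2$ w.p.\ at least $1-p_f/2$.
\end{lemma}
\begin{proof}
Run rounds from the initial state. At any moment, let $B$ be the number of steps spent so far, and let $(P,r,\tau)$ be the state at the start of the current round. Let $E'$ be the set of edges scanned so far in this round, and maintain
\[
X=P+\|r\|_1+\sum_{(u,v)\in E'}\lambda f(v)/\dout(u).
\]
The value $X$ never decreases, and $1\le X\le P+\|r\|_1+\|Ar\|_1\le x$.

Consider the current round or an earlier one, with bound $\tau'$. Each of its scanned edges $(u,v)$ has $f(v)>\alpha\tau'/2$. By Lemma~\ref{lem:edges}, there are $O(DX/\tau')$ such edges. Finding $f$ takes time proportional to one plus the number of edges scanned in earlier rounds. Since the bounds decrease geometrically, this is also $O(DX/\tau')$. Summing over the rounds gives $B=O(DX/\tau)$ at all times.

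Stop as soon as $BX\ge Qn\lambda^h(h+1)\tau$, and keep the state from the start of the current round. Up to the preceding step, we have $B^2=O(BDX/\tau)=O(DQn\lambda^h(h+1))$.

Now average $N=\lceil CQn\lambda^h\tau/X\rceil$ long samples, for a large constant $C$. By the stopping condition, this takes expected $O(B+h+1)$ time. By~\eqref{eq:long} and the Chernoff bound, the error exceeds $cx/2$ w.p.\ at most $2\exp(-\Omega(Nc^2x/(n\lambda^h\tau)))$. This is at most $p_f/2$ because $X\le x$.
\end{proof}

\header{The short part.} The next lemma does not require the residues to be small.

\begin{lemma}\label{lem:short}
Let $h\ge1$ and $r\ne0$. After linear preprocessing of $r$, we can compute a $(1\pm c/2)$-approximation of the short part w.p.\ at least $1-p_f/2$ in expected $O(DQ\rho^h)$ time.
\end{lemma}
\begin{proof}
Place one particle of generation $0$ at a node drawn from $r/\|r\|_1$. A particle of generation $i<h-1$ at $v$ scans the parents of $v$. Independently for each parent $u$, it creates a particle of generation $i+1$ at $u$ w.p.\ $\lambda/\dout(u)$. Let $Z$ be the total number of particles, and let $\mu=\Ex Z$.

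The vector of expected particle counts in generation $i$ is $A^ir/\|r\|_1$. So the short part equals $\mu\|r\|_1$. Applying Lemma~\ref{lem:edges} with $E'=E$ to these vectors, for $i<h-1$, shows that a sample takes expected $O(D\mu)$ time.

For a particle $a$, let $g(a)$ be the expected number of its descendants, including itself, given its node and generation. In generation $i$ we have $g(a)\le\sum_{k<h-i}\rho^k=O(\rho^{h-i})$. Write $g(a)=1+\sum_ug_u$, where $g_u$ is the expected number of descendants through the parent $u$. By independence, the expected number of ordered pairs of particles whose last common ancestor is $a$ equals
\[
1+2\sum_ug_u+\sum_{u\ne u'}g_ug_{u'}\le g(a)^2 .
\]
The expected sum of $g(a)$ over any one generation is at most $\mu$. Therefore
\[
\Ex Z^2\le\Ex\sum_ag(a)^2\le\sum_{i<h}O(\rho^{h-i})\,\mu=O(\rho^h\mu),
\]
and Lemma~\ref{lem:stop} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for $\rho>1$]
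By~\eqref{eq:split}, the two lemmas give a correct algorithm for every $h$. It remains to choose $h$ without knowing $D$. Define the increasing function $S(y)=(y(1+\log_\Delta y))^{1/(1+\theta)}$ for $y\ge1$, and set
\[
y_0=\max(1,n/(\Delta Q)),\qquad h=\lfloor\log_\Delta S(y_0)\rfloor .
\]
If $DQ>n$, then $h=0$. There is no short part, and the time is $O(\sqrt{nDQ})$.

Otherwise let $s_*=S(n/(DQ))$, so that
\begin{equation}\label{eq:sstar}
T=DQs_*^\theta=nH/s_*,\qquad 1+\log_\Delta s_*=\Theta(H).
\end{equation}
Since $1\le D\le\Delta$, we have $y_0\le n/(DQ)\le\Delta y_0$. Also $S(\Delta y_0)\le2\Delta S(y_0)$, so $\Delta^h\le s_*\le\Delta^{h+3}$. It follows that $\rho^h\le s_*^\theta$, $\lambda^h\le\lambda^{-3}s_*^{\theta-1}$, and $h+1=O(H)$. The total time is
\[
O\Big(DQs_*^\theta+\sqrt{DQs_*^\theta\cdot nH/s_*}\Big)=O(T).\qedhere
\]
\end{proof}

\subsection{The Case $\rho\le1$}

Here the numbers $\lambda/\dout(u)$ sum to at most $1$ over the parents $u$ of any node. This defines a \emph{backward chain}, which moves to the parent $u$ w.p.\ $\lambda/\dout(u)$ and stops with the remaining probability. A step takes $O(1)$ time. If the chain starts at each $v$ w.p.\ $r(v)/W$, then it makes more than $k$ visits w.p.\ $\|A^kr\|_1/W$.

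Both algorithms below first compute $r=A^je_t$ and $P=\sum_{k<j}\|A^ke_t\|_1$ for some $j$. This takes $O(\Delta^j)$ time, and the resulting state satisfies~\eqref{eq:invariant}.

\begin{proof}[Proof of Theorem~\ref{thm:upper} for $\rho<1$]
Here $\theta<0$. Take the least $j$ with $\rho^j/(1-\rho)\le T^\theta$. Then $\Delta^j=O(T)$ and $F(r)\le T^\theta$. If $T=c^{1/\theta}$ or $r=0$, return $P$, whose error is at most $c\le cx$.

Otherwise $T=Q^{1/(1-2\theta)}$ and $T^\theta\ge c$. Let $Z$ be the number of visits of the chain started from $r/\|r\|_1$. Then $\Ex Z=F(r)/\|r\|_1\ge1$ and $\Ex Z^2=O(1)$. Apply Lemma~\ref{lem:stop} with $c'=cT^{-\theta}/2$. This estimates $F(r)$ within $c$ in expected time $O(QT^{2\theta})=O(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for $\rho=1$]
Let $B=\lceil Q'\rceil$, $J=\ln(2+n/Q')$, and $j=\lfloor\frac12\log_\Delta B\rfloor$. Then $B=O(T)$ and $j+J=\Omega(\log n)$. Let $W=\|A^je_t\|_1$. If $W=0$, then $x=P$ and we are done. Since $A$ does not increase the $1$-norm, $x\ge(j+1)W$.

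Starting with $\tau=W$, run rounds until $\tau\le W/B$. Throughout, $\|r\|_1\le W$. So a round with bound $\tau$ pushes $O(W/\tau)$ nodes and sees a support of size $O(\sqrt B+W/\tau)$. The rounds take $O(B)$ time in total.

Start the chain at each $v$ w.p.\ $r(v)/W$, and make no visit with the remaining probability. Let $Z$ be one plus the number of visits, so that $\mu=\Ex Z=1+F(r)/W$. We have $\|A^kr\|_1/W\le n\lambda^k/B$. Hence $\Pr[Z\ge i]\le\lambda^{i-i_0}$ for all $i\ge1$, for some $i_0=O(J)$. It follows that $\mu\le CJ$ for a constant $C$, and
\[
\Ex Z^2\le2\sum_{i\ge1}i\Pr[Z\ge i]\le2i_0\mu+2\sum_{i>i_0}i\lambda^{i-i_0}=O(J\mu).
\]
Apply Lemma~\ref{lem:stop} with $c'=\min\big(\frac12,\frac c2(1+\frac j{CJ})\big)$ to get $\hat\mu$, and return $P+W(\hat\mu-1)$. Since $x\ge W\max(j+1,\mu-1)\ge W(j+\mu)/2$, the error is at most $c'\mu W\le cx$.

The sampling takes $O(J\ell/c'^2)$ time. This is $O(Q'J^3)=O(T)$ provided that $c'=\Omega(c\log n/J)$. The second term of the minimum satisfies this because $j+J=\Omega(\log n)$. For the first term we need $c\log n=O(J)$, which is clear if $c\le1/\ln n$. Otherwise $Q'\le\ell\le n^{1/100}$, so $J=\Omega(\log n)$.
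\end{proof}

\section{Upper Bounds for Individual Instances}\label{sec:inst-upper}

In this section $c$ and $p_f$ are constants. If $\rho\le1$, then Theorem~\ref{thm:instance} follows from Theorem~\ref{thm:upper}, as $T=O(\log n)$. So assume $\rho>1$, and define
\[
E_\tau=\{(u,v)\in E:\phi(v)\ge\tau\},\qquad I(G,t)=\min_{B\in\{1,\dots,n\}}\Big(B+\big|E_{x(B/n)^\theta}\big|\Big).
\]
Theorem~\ref{thm:instance} is the combination of the next theorem and Theorem~\ref{thm:inst-lower}.

\begin{theorem}\label{thm:inst-upper}
There is an algorithm that is correct on $\mathcal G_\Delta$ and takes expected $O(I(G,t)\log n)$ time for every $G\in\mathcal G_\Delta$ and every $t$.
\end{theorem}
\begin{proof}
We run independent stages with budgets $B=1,2,4,\dots$. A stage performs rounds from the initial state. It stops when $\tau\le1/n$, or when the next round would raise the total in-degree of the distinct pushed nodes above $B$. There are $O(\log n)$ rounds, each costing $O(B)$, and the final $r$ has at most $B+1$ nonzero entries. The final bound $\tau_B$ is deterministic and nonincreasing in $B$.

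Let $s=n/B$ and $h=\max(0,\lfloor\log_\Delta s\rfloor)$. We estimate the long part in~\eqref{eq:split} by the average of $B$ long samples. By~\eqref{eq:long}, its variance is $O(s\lambda^h\tau_Bx)=O(s^\theta\tau_Bx)$.

For the short part we use Knuth's estimator~\cite{Knuth75}, which avoids scanning parent lists. From each $v$ with $r(v)>0$, generate $v=v_0,v_1,\dots,v_{h-1}$ by moving to uniformly random parents. Stop early at a node with no parent. Let
\[
Z_v=\sum_k\ \prod_{i<k}\frac{\lambda\,\din(v_i)}{\dout(v_{i+1})},
\]
where $k<h$ ranges over the indices reached. Then $\Ex Z_v=\sum_{k<h}\|A^ke_v\|_1$ and $Z_v\le\sum_{k<h}\rho^k=O(s^\theta)$. So $\sum_vr(v)Z_v$ is an unbiased estimate of the short part. Its terms are independent and of size $O(s^\theta\tau_B)$, so its variance is $O(s^\theta\tau_Bx)$.

In expected $O(B\log n)$ time, the stage thus yields an unbiased estimate $\hat x_B$ of $x$ with variance $O(\nu_Bx)$, where $\nu_B=\tau_B(n/B)^\theta$. Note that $\nu_{2B}\le2^{-\theta}\nu_B$. We return the first $\hat x_B$ with $\hat x_B\ge C^2\nu_B$, for a large constant $C$.

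By Markov's inequality and a geometric sum, we stop at some stage with $C\nu_B\ge x$ w.p.\ $O(1/C)$. By Chebyshev's inequality and another geometric sum, some stage with $C\nu_B<x$ errs by more than $cx$ w.p.\ $O(1/(Cc^2))$. This proves correctness.

Let $B_*$ attain the minimum in $I=I(G,t)$, and let $\tau_*=x(B_*/n)^\theta\ge1/n$. Since $r\le\phi$, rounds with $\alpha\tau/2\ge\tau_*$ scan only edges of $E_{\tau_*}$. So for $B\ge I$ we have $\tau_B\le2\tau_*/\alpha$, and hence $\nu_B\le(2x/\alpha)(B_*/B)^\theta$. Once $B$ exceeds a constant multiple of $I$, we get $C^2\nu_B\le x/2$. Each such stage stops w.p.\ at least $3/4$ by Chebyshev's inequality. The expected total time is therefore $O(I\log n)$.
\end{proof}

\section{Lower Bounds for Single-Node PageRank Estimation}\label{sec:lower}

This section proves the following formal version of Theorem~\ref{thm:lower-informal}.

\begin{theorem}\label{thm:lower}
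For every algorithm that is correct on $\mathcal G(n,m,\Din,\Dout)$, there are a graph in this class and a target on which it makes $\Omega(\min(M,T))$ queries in expectation.
\end{theorem}

We may assume that $n$ is large. A \emph{sink} is a node whose only outgoing edge is a self-loop. In each construction, $t$ has one outgoing edge, to a private sink, and isolated sinks bring the number of nodes up to $n$.

\subsection{Switch Families}

A \emph{switch family} consists of graphs $G_{\omega,y}$ in the class, where $\omega$ is a random secret and $y\in\{0,1\}^K$ records which of $K$ switches are on. Let $|y|$ be the number of ones in $y$. We require two properties.
\begin{enumerate}
\item There are $b,R>0$ such that $x=b(R+|y|)$ in every $G_{\omega,y}$.
\item For each $\omega$, the answer to each query depends on at most one bit of $y$. If it depends on $y_j$, we say that the query \emph{touches} switch $j$.
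\end{enumerate}
The family is \emph{$h$-shielded} if there are fixed disjoint sets of queries $\mathcal Q_1,\dots,\mathcal Q_K$ as follows. Only queries in $\mathcal Q_j$ can touch $j$. Moreover, for every algorithm, every $y$, and every integer $a\le h/2$, the probability over $\omega$ that one of the first $a$ queries from $\mathcal Q_j$ touches $j$ is $O(a/h)$.

\begin{lemma}\label{lem:switch}
Suppose that a switch family and a real number $u$ satisfy
\begin{equation}\label{eq:cond}
200\le u\le K/18,\qquad cR\le u/3,\qquad (R+u)^2=O(uQ).
\end{equation}
Then every correct algorithm makes $\Omega(K)$ queries in expectation on some graph of the family. If the family is $h$-shielded, the bound is $\Omega(Kh)$.
\end{lemma}
\begin{proof}
We use a standard change of measure (see, e.g.,~\cite{KCG16}). Let $\delta=\max(9c(R+u),100\sqrt u)$ and $\Lambda=\delta^2/u$. By~\eqref{eq:cond}, $\delta\le8u$ and $10^4\le\Lambda=O(\ell)$. Under hypothesis $i\in\{0,1\}$, the bits of $y$ are independent with mean $p_i$, where $p_0=u/K$ and $p_1=(u+\delta)/K\le1/2$.

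By the Chernoff bound, $|y|$ is within $\delta/8$ of its mean except w.p.\ $2e^{-\Lambda/1728}$. Also,
\[
(1-c)(R+u+7\delta/8)-(1+c)(R+u+\delta/8)\ge\delta/4-2c(R+u)>0 .
\]
So the output identifies the hypothesis with error probability at most $\eta=p_f+2e^{-\Lambda/1728}<0.4$. The KL divergence between the two distributions of the execution is therefore at least $(1-2\eta)\ln\frac{1-\eta}\eta=\Omega(\min(\ell,\Lambda))=\Omega(\Lambda)$.

Given $\omega$ and the algorithm's coins, the execution is determined by the bits it touches. Each newly touched bit adds at most $(p_1-p_0)^2/(p_1(1-p_1))\le2\Lambda/K$ to the divergence. By the chain rule, the expected number of touched switches under hypothesis $0$ is at least $\beta K$, for a constant $\beta>0$. This proves the first claim.

For the second claim, let $a=\lfloor\beta'h\rfloor$ for a small constant $\beta'>0$. In expectation, at most $\beta K/2$ switches $j$ are touched within the first $a$ queries from $\mathcal Q_j$. Every other touched switch accounts for at least $a+1\ge\beta'h$ queries of its own.
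\end{proof}

The next lemma shows that random labels provide shielding. Distances ignore edge directions.

\begin{lemma}\label{lem:labels}
In a fixed graph, let $\Gamma$ be a set of at least $2h$ nodes whose labels are permuted uniformly at random, and let $\Gamma_0\subseteq\Gamma$. Suppose that the nodes within distance $h/2$ of $\Gamma_0$ lie in $\Gamma$ and form an $O(1/h)$ fraction of it. Consider the first $a\le h/2$ queries made at nodes in or adjacent to $\Gamma$. The probability that one of them is made at a node of $\Gamma_0$ is $O(a/h)$.
\end{lemma}
\begin{proof}
Call a query at a node of $\Gamma$ \emph{fresh} if its label has not occurred in an earlier query or answer. Suppose that a node of $\Gamma_0$ is queried. Trace back from its label to the query that first revealed it, and repeat. Each step moves along one edge and to an earlier query. So we reach a fresh query within distance $a-1$ of $\Gamma_0$.

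Condition on the history and on the identities of all nodes seen so far. A fresh query then hits a uniformly random unseen node of $\Gamma$. At most $2a\le|\Gamma|/2$ nodes of $\Gamma$ have been seen. So each fresh query lands within distance $h/2$ of $\Gamma_0$ w.p.\ $O(1/h)$.
\end{proof}

\subsection{The Case $\rho>1$}

\header{Multi-level structure.} For an integer $s\ge1$, let $h(s)=\lceil\log_\Delta s\rceil$. The tree $\cT(s)$ has $\lceil s/\Delta^{h(s)-i}\rceil$ nodes at depth $i$, for $0\le i\le h(s)$. Each non-root node has one outgoing edge, to a node of depth one less, and in-degrees are at most $\Delta$. The $s$ deepest nodes are its \emph{leaves}. Depth $i\ge1$ contains at most $2s/\Delta^{h(s)-i}$ nodes. Geometric sums give
\begin{equation}\label{eq:tree}
|\cT(s)|\le4s,\qquad \lambda s^\theta\le s\lambda^{h(s)}\le\sum_{v\in\cT(s)}\lambda^{\mathrm{depth}(v)}=O\big(s\lambda^{h(s)}\big).
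\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $\rho>1$]
Let $s_0$ be a large constant integer, and let $d=\lceil D/(100s_0)\rceil$. Then $d\le\Dout$ and $d+1\le\Delta$. We choose a tree size $s$, a root out-degree $d'\le d$, and a group size $g$ as follows.
\begin{itemize}
\item \textbf{Case 1:} $DQ\le n$. Let $s=\lceil s_0s_*\rceil$ with $s_*$ as in~\eqref{eq:sstar}, and let $d'=1$ and $g=h(s)$.
\item \textbf{Case 2:} $DQ>n$. Here $\Psi=\min(M,T)$ lies in $[n,nD]$. Let $s=s_0$, $d'=\lceil\Psi/(100s_0n)\rceil$, and $g=1$.
\end{itemize}
In both cases set
\[
N=\lfloor n/(40s)\rfloor,\qquad K=Nd',\qquad k=\lceil Kg/d\rceil .
\]
Since $s=o(n)$, the number $N$ is large. In Case 1 we have $k\le Nh(s)$. In Case 2 we have $d\le N$, and hence $d'\le k\le N$. So in both cases $kd'\le Kh(s)$ and $k\le n/40$.

\header{The construction.} Take a copy of $\cT(k)$ rooted at $t$, with leaf set $\mathcal V$. Add sinks to $\mathcal V$ to obtain a set of $\max(k,d)$ nodes. Join a new set $\mathcal W$ of the same size to this set by a $d$-regular bipartite graph, directed away from $\mathcal W$. List the $kd$ edges entering $\mathcal V$ so that their heads cycle through $\mathcal V$. Divide the first $Kg$ of them into $K$ consecutive groups of size $g$. The secret $\omega$ independently selects a uniformly random edge $(w_j,v_j)$ from each group $j$.

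Next add $N$ copies of $\cT(s)$, and assign $d'$ consecutive switches to each root. For switch $j$, its root $z_j$ has an edge to a new sink $o_j$. Turning the switch on makes the replacement
\[
(w_j,v_j),\ (z_j,o_j)\quad\longrightarrow\quad(z_j,v_j),\ (w_j,o_j),
\]
using the same positions in the adjacency lists. This preserves all degrees and changes four list entries, so each query depends on at most one switch.

In Case 1, each switch has a private sink, and no parallel edges arise. In Case 2, the groups are single edges, and we assign the switches greedily to $N+2d$ sinks. Each switch avoids the sinks used by an earlier switch with the same root or the same node of $\mathcal W$, and the sinks already used $d'$ times. This excludes fewer than $d'+d+N$ sinks. Since $k\ge d'$, switches with the same root have distinct nodes $v_j$. So again no parallel edges arise.

The degree bounds hold because $d'\le d\le\min(\Dout,\Delta-1)$. The number of nodes used is at most $4sN+N+6k+4d+1\le n$. The number of edges is at most $n+K+Kg+d+d^2\le m$, since $n\le m/2$, $Kg\le m/20$, and $d\le\sqrt m/100+1$.

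\header{Constraints on the parameters.} With all switches off, $x=O(k\lambda^{h(k)})$ by~\eqref{eq:tree}. Let $x_s\ge1+\lambda s^\theta$ be the total weight of the walks ending at the root of $\cT(s)$. Nodes of $\mathcal W$ have no parents, so each switch increases $x$ by exactly
\[
b=\lambda^{h(k)+1}\Big(\frac{x_s}{d'}-\frac1d\Big)\ge\frac{\lambda^{h(k)+2}s^\theta}{d'} .
\]
Thus we have a switch family with $R\le Ckd'/s^\theta\le CKh(s)/s^\theta$, where $C$ does not depend on $s_0$. Choose $s_0$ so large that $R\le K/36$.

We also have $R=O(Q)$. In Case 1, Equation~\eqref{eq:sstar} gives $Kg=\Theta(nH/s_*)=\Theta(T)$, so $k=O(1+T/D)=O(Qs^\theta)$. In Case 2, $K=\Theta(\Psi)$ and $kd'\le2Nd'^2/d=O(\Psi^2/(nD))=O(Q)$. Hence $u=\max(200,2R)$ satisfies~\eqref{eq:cond}.

\header{Lower bound.} In Case 2, Lemma~\ref{lem:switch} gives $\Omega(K)=\Omega(\Psi)$, as required.

In Case 1, let $h=h(s)=g$, and let $\Gamma_j$ consist of the $j$-th copy of $\cT(s)$ and its sink. We let $\omega$ also permute the labels within each $\Gamma_j$, uniformly and independently. Let $\mathcal Q_j$ consist of the queries at labels of $\Gamma_j$ and the queries for the list positions of the edges of group $j$. We claim that the family is $h$-shielded.

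Fix the other switches and their secrets. Until switch $j$ is touched, the execution is the same as with $y_j=0$. That execution does not depend on which edge of group $j$ was selected. So its first $a$ queries from $\mathcal Q_j$ read the selected edge w.p.\ at most $a/h$. The only other way to touch $j$ is to query $z_j$ or $o_j$. When $y_j=0$, the set $\Gamma_j$ is an isolated component with at least $s+h>2^{h-1}+h\ge2h$ nodes. At most $2+4s2^{-h/2}$ of them lie within distance $h/2$ of $\{z_j,o_j\}$. Lemma~\ref{lem:labels} now proves the claim, and Lemma~\ref{lem:switch} gives $\Omega(Kh)=\Omega(T)$.
\end{proof}

\subsection{The Case $\rho\le1$}

Both constructions start from a complete $\Delta$-ary tree directed toward its root $t$, with $K=\Delta^k$ leaves. All out-degrees are $1$. We take $u=K/18$ in Lemma~\ref{lem:switch}.

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $\rho<1$]
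Give each leaf $j$ a private node, which points to the leaf if $y_j=1$ and is a sink otherwise. Then $b=\lambda^{k+1}$ and $bR\le1/(1-\rho)$, so $R=O(K^{1-\theta})$. Let $K$ be the largest power of $\Delta$ not exceeding $\beta\min(n,T)$, for a small constant $\beta$. We may assume that $K\ge3600$, as the bound is trivial otherwise.

Since $K\le\beta c^{1/\theta}$, we have $cR=O(\beta^{-\theta}K)\le u/3$. Since $K\le Q^{1/(1-2\theta)}$, we have $(R+u)^2=O(K^{2-2\theta})=O(uQ)$. Lemma~\ref{lem:switch} gives $\Omega(K)=\Omega(\min(M,T))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $\rho=1$]
Let $B=\min(Q',n)$ and $J=\ln(2+n/B)$. Then $BJ^2$ is $\Omega(1)$ and $O(n)$. So we can choose $K=\Theta(BJ^2)$ with $3600\le K\le n/(4\Delta^{109})$. Let $h=\lfloor\frac1{109}\log_\Delta\frac n{4K}\rfloor$, so that $h\ge1$ and $h=\Theta(J)$.

Make each leaf $j$ the root of a further complete $\Delta$-ary tree of height $109h$. Give each node at depth $h+1$ of that tree a private sink. If $y_j=0$, these nodes point to their sinks instead of to depth $h$. This uses at most $4K\Delta^{109h}\le n$ nodes.

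Let $\Gamma_j$ consist of the non-root nodes of tree $j$ and its sinks. The secret permutes the labels within each $\Gamma_j$. Let $\mathcal Q_j$ consist of the queries at $\Gamma_j$ and at the root of tree $j$. Only queries at depth $h$, at depth $h+1$, or at the sinks can touch $j$. The nodes within distance $h/2$ of these lie in $\Gamma_j$ and form an $O(\Delta^{-h})$ fraction of it. Applying Lemma~\ref{lem:labels} to the graph with $y_j=0$ shows that the family is $h$-shielded.

Since $\lambda\Delta=1$, we have $x=k+h+1+108h|y|/K$. So $R=K(k+h+1)/(108h)$, and
\[
(R+u)^2=O(K^2\log^2n/J^2)=O(uQ).
\]
The condition $cR\le u/3$ follows once $ck\le h$. If $c\le1/\log_2n$, then $ck\le1\le h$. Otherwise $B=O(\ell)=O(n^{1/100})$. In that case $k\le(0.01+o(1))\log_\Delta n$ and $h\ge(0.009-o(1))\log_\Delta n$, so $ck\le k/2\le h$. Lemma~\ref{lem:switch} gives $\Omega(Kh)=\Omega(BJ^3)=\Omega(\min(M,T))$.
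\end{proof}

\section{Lower Bounds for Individual Instances}\label{sec:inst-lower}

This section completes the proof of Theorem~\ref{thm:instance}. We take $c=1/2$ and $p_f=1/3$, the weakest requirement.

\begin{theorem}\label{thm:inst-lower}
Let $\rho>1$, and let $G\in\mathcal G_\Delta$ have all in- and out-degrees at most $n/2$. If an algorithm that is correct on $\mathcal G_\Delta$ makes at most $q\ge1$ queries in expectation on $(G,t)$, then $I(G,t)=O(q\log n)$.
\end{theorem}
\begin{proof}
We may assume that $n$ is large. Let $C_1$ be a large constant, let $C_2$ be a much larger one, and let $B=\lceil C_2q\ln n\rceil$. Only $t$ can satisfy $\phi(v)\ge x$, so $I(G,t)\le n+|E_x|\le2n$. Thus we are done if $B>n$. Otherwise let $s=n/B$ and $E^*=E_{x/s^\theta}$. It suffices to show that $|E^*|\le100q$. Suppose not.

\header{The random choices.} Let $s'=\lceil C_1s\rceil$. Choose a uniformly random edge $e=(u,v)\in E^*$. Independently, choose a uniformly random set $U$ of $16s'+\lceil40\ln n\rceil$ nodes. Put $\eta=|U|/n$. Since $C_2q\ln n\le B\le n$, both $\eta q$ and $\eta\ln n$ are $O(C_1/C_2)+o(1)$. Call the choice \emph{good} if:
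\begin{enumerate}
\item $u,v\notin U$;
\item every node has at most $2|U|/3$ parents and at most $2|U|/3$ children in $U$;
\item the walks from $v$ to $t$ that avoid $U$ and $e$ have total weight at least $\alpha\phi(v)/4$.
\end{enumerate}
The first condition fails w.p.\ at most $2\eta$. By Hoeffding's inequality for sampling without replacement, the second fails w.p.\ at most $2n\exp(-|U|/18)=o(1)$.

For the third, the closed walks at $v$ have total weight at most $1/\alpha$. So the walks from $v$ to $t$ that never return to $v$ have weight at least $\alpha\phi(v)$, and they avoid $e$. The walks from $v$ with at least $L$ steps weigh at most $\lambda^L/\alpha$, and $\phi(v)\ge1/n$. Hence the non-returning walks with $O(\log n)$ steps weigh at least $\alpha\phi(v)/2$. Each meets $U$ w.p.\ $O(\eta\log n)$, so by Markov's inequality the third condition fails w.p.\ $O(\eta\log n)$. The choice is therefore good w.p.\ at least $0.9$.

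\header{Planting a tree.} For a good choice we build a graph $G'\in\mathcal G_\Delta$. Delete $e$ and all edges with an endpoint in $U$. This leaves \emph{vacancies} in the parent and child lists of the nodes outside $U$. Build $\cT(s')$ on at most $|U|/4$ nodes of $U$. Give its root an edge to $v$, in the vacancy left by $e$. Let $U'$ be the rest of $U$, and give each of its nodes a self-loop. Each outside node has at most $2|U|/3+1\le|U'|$ vacancies in each list.

The \emph{capacity} of a node of $U$ is $\Delta$ minus its current in-degree. There are now $|U|-1$ edges inside $U$, so the total capacity is $\Sigma=(\Delta-1)|U|+1$. If $G$ has $i$ edges inside $U$, there are at most $\Delta|U|-i+1$ child vacancies and at least $|U|-i$ parent vacancies. So the former exceed the latter by at most $\Sigma$. We fill all vacancies in three steps.

First, suppose that more than $\Sigma$ child vacancies remain. Then some outside node $z$ has a parent vacancy, and hence at most $\Delta-1$ parents. Since $\Sigma>(\Delta-1)|U'|$, at least $\Delta$ nodes have a child vacancy. One of them is not a parent of $z$, and we join it to $z$. This fills one vacancy of each kind. Repeat until at most $\Sigma$ child vacancies remain.

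Second, fill the remaining child vacancies by edges into $U$, respecting the capacities and creating no parallel edges. By the max-flow min-cut theorem, this is possible if, for every $k$, any $k$ outside nodes have at most $\sum_{z\in U}\min(k,\mathrm{capacity}(z))$ child vacancies in total. For $k\le\Delta-1$ this sum is at least $k|U'|$, and for $k\ge\Delta$ it equals $\Sigma$. So the condition holds.

Third, fill the remaining parent vacancies of each outside node with distinct nodes of $U'$.

The resulting graph $G'$ lies in $\mathcal G_\Delta$. The tree nodes have out-degree $1$, and all outside nodes have their original degrees. The walks in condition 3 thus keep their weights. By~\eqref{eq:tree}, the rescaled score of $t$ in $G'$ is at least
\[
\lambda s'^\theta\cdot\lambda\cdot\frac{\alpha\phi(v)}4\ge\frac{\alpha\lambda^2C_1^\theta}4\,x\ge4x .
\]
So no output is acceptable for both $G$ and $G'$.

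\header{Lower bound.} The answer to a query changes only if the query is made at a node of $U$, returns a node of $U$ in $G$, or reads $e$. For a fixed query, this has probability at most $2\eta+1/|E^*|$. The execution on $G$ is independent of $(U,e)$, so it contains such a query w.p.\ at most $q(2\eta+1/|E^*|)\le0.1$.

Hence, w.p.\ at least $2/3-0.2>1/3$, the choice is good and the algorithm returns on $G'$ a value that is acceptable for $G$. This contradicts its correctness on each $G'$.
\end{proof}

Finally, we show that the restriction on $G$ cannot simply be dropped from Theorem~\ref{thm:instance}.

\begin{proposition}\label{prop:impossible}
For every algorithm that is correct on all $n$-node graphs, there is an instance on which it makes $\Omega(n)$ queries in expectation, while another such algorithm makes $O(1)$.
\end{proposition}
\begin{proof}
Let $k=\lceil4/(\alpha\lambda)\rceil$, and let $S$ be a set of $k$ nodes other than $t$. In $G_S$, the nodes of $S$ are sinks, and every other node points to all $n$ nodes. Then $\pi(t)\le1/n$.

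An algorithm tailored to $S$ checks that the nodes of $S$ are sinks. It also checks that $t$ lies outside $S$, and that $t$ and $11$ random nodes outside $S$ have in-degree $n-k$. If so, it returns $1/n$, and otherwise it reads the whole graph. It makes $O(1)$ queries on $G_S$.

To see that it is correct, consider a graph that passes the deterministic checks. If fewer than $90\%$ of the nodes outside $S$ have in-degree $n-k$, the sample detects this w.p.\ at least $2/3$. Otherwise every node outside $S$ points to $t$ and has out-degree at least $0.9(n-k)$. The nodes of $S$ then have total score $O(1/n)$. So $n\pi(t)=\alpha+\lambda n\sum_{u\notin S}\pi(u)/\dout(u)$ lies in $[1-o(1),1.12]$, and $1/n$ is acceptable.

For the lower bound, choose $S$ at random. Order the child lists by label and the parent lists at random. Choose another random set $S'$ of $k$ nodes outside $S\cup\{t\}$. Modify $G_S$ by deleting the edges from $S'$ to $t$ and redirecting the self-loops of $S$ to the freed positions at $t$. Now $\pi(t)\ge\alpha\lambda k/n\ge4/n$.

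A query notices the change only if it is made at a node of $S\cup S'$ or reads one of these positions. Until $S$ is queried, each query on $G_S$ reveals about $S$ only that at most two particular nodes lie outside it. Given $S$, the execution on $G_S$ is independent of $S'$. So the first $a\le n/4$ queries notice the change w.p.\ $O(ka/n)$. A correct algorithm must notice it w.p.\ at least $1/3$, and hence makes $\Omega(n)$ queries in expectation on some $G_S$.
\end{proof}

\header{Remark.} We have not determined the best factor in Theorem~\ref{thm:instance}, nor the complexity when $\rho=1$ and $p_f<\exp(-n^{1/100})$. When $M=o(T)$, our tight bound concerns queries only.

\appendix
\section{Appendix}

\subsection{Table of Notations}

\begin{center}
\begin{tabular}{ll}
\toprule
\textbf{Notation} & \textbf{Description}\\
\midrule
$\Delta,\ \lambda,\ \rho,\ \theta$ & $\Din$,\ \ $1-\alpha$,\ \ $\lambda\Delta$,\ \ $\log_\Delta\rho$\\
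$D,\ M$ & $\min(\Delta,\Dout,\sqrt m)$,\ \ $\min(m,nD)$\\
$\ell,\ Q,\ Q'$ & $\ln(1/p_f)$,\ \ $\ell/c^2$,\ \ $Q/\ln^2n$\\
$T,\ I(G,t)$ & worst-case bound~\eqref{eq:T}, instance measure (Section~\ref{sec:inst-upper})\\
$x,\ \phi$ & rescaled score of $t$, rescaled contribution vector\\
$A,\ F$ & backward operator, $F(f)=\sum_k\|A^kf\|_1$\\
$r,\ P,\ \tau$ & residues, total pushed mass, bound on the residues\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Deferred Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:stop}]
Let $\Upsilon=100\sigma/c'^2$. Draw samples until their sum reaches $\Upsilon$. If this takes $k$ samples, output $\Upsilon/k$. Put $k_0=\Upsilon/\mu$. Since $\mu^2\le\Ex Z^2\le\sigma\mu$, we have $k_0\ge100/c'^2$. Let $k_-=\lfloor(1-c'/3)k_0\rfloor$ and $k_+=\lceil(1+c'/3)k_0\rceil\le2k_0$. By Chebyshev's inequality,
\[
\Pr[k\le k_-]+\Pr[k>k_+]\le\frac{(k_-+k_+)\sigma\mu}{(c'\Upsilon/3)^2}\le0.27 .
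\]
Otherwise $(1-c'/3)k_0<k\le(1+2c'/3)k_0$, and the output $\mu k_0/k$ is a $(1\pm c')$-approximation of $\mu$.

Each block of $k_+$ samples reaches $\Upsilon$ on its own w.p.\ at least $1/2$, so $\Ex k\le2k_+$. By Wald's identity, the expected time is $O(k_0\kappa\mu)=O(\kappa\sigma/c'^2)$. Taking the median of $O(\ell)$ independent outputs finishes the proof.
\end{proof}

\begin{thebibliography}{WWGWH20}

\bibitem[ABC+08]{ABC08} R.~Andersen, C.~Borgs, J.~Chayes, J.~Hopcroft, V.~Mirrokni, and S.-H. Teng. Local computation of PageRank contributions. \emph{Internet Mathematics}, 2008.

\bibitem[BJT+25]{BJTWY25} C.~Bertram, M.~V. Jensen, M.~Thorup, H.~Wang, and S.~Yan. Estimating random-walk probabilities in directed graphs. arXiv:2504.16481, 2025.

\bibitem[BJT+26]{BJTWY26} C.~Bertram, M.~V. Jensen, M.~Thorup, H.~Wang, and S.~Yan. Instance-optimality of single-pair Personalized PageRank. arXiv:2611.12198, 2026.

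\bibitem[BP98]{BP98} S.~Brin and L.~Page. The anatomy of a large-scale hypertextual Web search engine. \emph{Computer Networks and ISDN Systems}, 1998.

\bibitem[BPP23]{BPP23} M.~Bressan, E.~Peserico, and L.~Pretto. Sublinear algorithms for local graph-centrality estimation. \emph{SIAM Journal on Computing}, 2023.

\bibitem[DKLR00]{DKLR00} P.~Dagum, R.~Karp, M.~Luby, and S.~Ross. An optimal algorithm for Monte Carlo estimation. \emph{SIAM Journal on Computing}, 2000.

\bibitem[KCG16]{KCG16} E.~Kaufmann, O.~Capp\'e, and A.~Garivier. On the complexity of best-arm identification in multi-armed bandit models. \emph{Journal of Machine Learning Research}, 2016.

\bibitem[Knu75]{Knuth75} D.~E. Knuth. Estimating the efficiency of backtrack programs. \emph{Mathematics of Computation}, 1975.

\bibitem[LBG16]{LBG16} P.~Lofgren, S.~Banerjee, and A.~Goel. Personalized PageRank estimation and search: A bidirectional approach. In \emph{WSDM}, 2016.

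\bibitem[TW25]{TW25} M.~Thorup and H.~Wang. Instance-optimality of bidirectional PageRank estimation. arXiv:2512.16087, 2025.

\bibitem[TWWY26]{TWWY26} M.~Thorup, H.~Wang, Z.~Wei, and M.~Yang. PageRank centrality in directed graphs with bounded in-degree. In \emph{SODA}, 2026. arXiv:2508.01257.

\bibitem[Vos91]{Vose91} M.~D. Vose. A linear algorithm for generating random numbers with a given distribution. \emph{IEEE Transactions on Software Engineering}, 1991.

\bibitem[WWG+20]{WWGWH20} H.~Wang, Z.~Wei, J.~Gan, S.~Wang, and Z.~Huang. Personalized PageRank to a target node, revisited. In \emph{KDD}, 2020.

\bibitem[WWWY24]{WWWY24} H.~Wang, Z.~Wei, J.-R. Wen, and M.~Yang. Revisiting local computation of PageRank: Simple and optimal. In \emph{STOC}, 2024. arXiv:2403.12648.

\end{thebibliography}

\end{document}
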